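\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Tau-functions and the lifted monodromy relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

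\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bertola and Korotkin that the
extended monodromy map of a Fuchsian system is a time-dependent canonical
transformation generated by the logarithm of the tau-function. The
fundamental solution is lifted to a central extension of the matrix group
by two-forms. The theorem, which is the strong form of the
Its--Lisovyy--Prokhorov conjecture, then becomes the relation
$M_1\cdots M_N=\one$ for the lifted solution. Poles and exponents vary
simultaneously, and the only input from the theory of differential
equations is the local form of a solution at a simple pole.
\end{abstract}

\tableofcontents

\section{Introduction}

When the poles and exponents of a Fuchsian system are fixed, its monodromy
map identifies the Kirillov--Kostant symplectic form with a multiple of the
Goldman form \cite{Hit,AM2,KS}. Boalch \cite{Bo1,Bo2} proved a version of
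this fact in which the exponents vary. Bertola and Korotkin \cite{BK} let the
poles move as well. They recognized the Jimbo--Miwa--Ueno tau-function
\cite{JMU} as the exponential of a generating function of the monodromy map,
and so settled a conjecture of Its, Lisovyy and Prokhorov \cite{ILP} for
Fuchsian systems. Our purpose is to give an elementary proof of their
theorem.

We keep the setting of \cite{BK}. Let $t_1,\dots,t_N\in\mathbb C$ be distinct
and let
\begin{equation}\label{ode}
\Psi'=A(z)\Psi,\qquad A(z)=\sum_{j=1}^N\frac{A_j}{z-t_j},\qquad
A_j=G_jL_jG_j^{-1},\qquad \sum_{j=1}^NA_j=0 .
\end{equation}
Here a prime means $\partial/\partial z$, $G_j\in SL(n)=SL(n,\mathbb C)$, and
$L_j$ belongs to the set $\mathfrak h^{nr}$ of traceless diagonal matrices
whose eigenvalues are distinct modulo $\mathbb Z$.

Draw cuts $\gamma_j$ from $\infty$ to $t_j$ which meet only at $\infty$ and
are numbered counter-clockwise in the coordinate $1/z$. The subscripts $+$
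and $-$ refer to the left and right banks. In the complement of the cuts take
the solution $\Psi$ which tends to $\one$ at $\infty$ between $\gamma_N$ and
$\gamma_1$, and fix branches of $\log(z-t_j)$. By the classical theorem of
Frobenius (see \cite{JMU}),
\begin{equation}\label{local}
\Psi(z)=\Phi_j(z)\,(z-t_j)^{L_j}\,C_j^{-1},\qquad \Phi_j(t_j)=G_j ,
\end{equation}
where $C_j\in SL(n)$ does not depend on $z$, and $\Phi_j$ is $SL(n)$-valued
and holomorphic near $z=t_j$, jointly in $z$ and the parameters of
\eqref{ode}. On $\gamma_j$ one has $\Psi_+=\Psi_-M_j$, where
\[
M_j=C_j\Lambda_jC_j^{-1},\qquad \Lambda_j=e^{2\pi iL_j},\qquad
M_1\cdots M_N=\one .
\]
Thus \eqref{local} defines the \emph{monodromy map} $\cF^t:\cA\to\cM$ between
the spaces
\begin{align*}
\cA&=\big\{(G_j,L_j)_{j=1}^N\in(SL(n)\times\mathfrak h^{nr})^N:\
A_1+\dots+A_N=0\big\}\big/SL(n),\\
\cM&=\big\{(C_j,L_j)_{j=1}^N\in(SL(n)\times\mathfrak h^{nr})^N:\
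M_1\cdots M_N=\one\big\}\big/SL(n),
\end{align*}
where the group acts by $G_j\mapsto SG_j$ and $C_j\mapsto SC_j$. These are
manifolds of the same dimension. Indeed, $(G_j,L_j)\mapsto A_j$ and
$(C_j,L_j)\mapsto M_j$ are submersions because the eigenvalues are simple,
and the quotients are the slices $G_1=\one$ and $C_1=\one$.

\paragraph{The two-forms on $\cA$ and $\cM$.}
The symbol $\dd$ is the exterior derivative in the parameters, always taken
at fixed $z$. For matrix-valued one-forms we write
\[
\langle a,b\rangle=\tr(a\wedge b).
\]
This pairing is skew-symmetric and invariant under conjugation. In particular
$\langle a,a\rangle=0$, and $\langle[a,B],b\rangle=\langle a,[B,b]\rangle$
for a matrix-valued function $B$. The form on $\cA$ is
\[
\omega_\cA=\dd\theta_\cA,\qquad
\theta_\cA=\sum_{j=1}^N\tr\big(L_jG_j^{-1}\dd G_j\big).
\]
With $K_j=M_1\cdots M_j$ and $c_j=C_j^{-1}\dd C_j$, the form on $\cM$ is
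\begin{equation}\label{omM}
\omega_\cM=\frac1{4\pi i}\sum_{j=1}^N\Big(
\langle M_j^{-1}\dd M_j,K_j^{-1}\dd K_j\rangle
+\langle\Lambda_j^{-1}c_j\Lambda_j,c_j\rangle
+2\langle\Lambda_j^{-1}\dd\Lambda_j,c_j\rangle\Big).
\end{equation}
For constant $L_j$ this is, up to a factor, the Alekseev--Malkin expression
\cite{AM1} for the Goldman form.

\paragraph{Moving poles.}
Let $\widetilde\cA$ and $\widetilde\cM$ be the products of $\cA$ and $\cM$
with the space of poles $t=(t_1,\dots,t_N)$. Forms pulled back to these
products keep their names. When the cuts and branches are deformed
continuously with $t$, the maps $\cF^t$ combine, locally in $t$, into a map
$\cF:\widetilde\cA\to\widetilde\cM$. The Schlesinger Hamiltonians are
\[
H_j=\frac12\res_{z=t_j}\tr A(z)^2=\sum_{k\ne j}\frac{\tr A_jA_k}{t_j-t_k}.
\]
The main theorem of \cite{BK} (Theorem 2 there) reads as follows.

\begin{theorem}[see Section \ref{sec:proof}]\label{main}
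On $\widetilde\cA$ one has
\begin{equation}\label{mainid}
\cF^*\omega_\cM=\omega_\cA-\sum_{j=1}^N\dd H_j\wedge\dd t_j .
\end{equation}
In particular, $(\cF^t)^*\omega_\cM=\omega_\cA$ for every $t$.
\end{theorem}

\paragraph{The tau-function and the Its--Lisovyy--Prokhorov conjecture.}
Theorem \ref{main} implies that $\cF$ is locally invertible (Corollary
\ref{nondeg}). Hence the poles and the monodromy data are local coordinates
on $\widetilde\cA$, and we split $\dd=\dd_t+\dd_\cM$ accordingly. The
tau-function is defined by $\dd_t\log\tau=\sum_jH_j\,\dd t_j$. The conjecture
of \cite{ILP} concerns the following extension of this differential:
\[
\Theta_{ILP}=\sum_{j=1}^NH_j\,\dd t_j
+\sum_{j=1}^N\tr\big(L_jG_j^{-1}\dd_\cM G_j\big).
\]
The other formulations of the result in \cite{BK} are collected in the next
statement.

\begin{theorem}[see Section \ref{sec:tau}]\label{tau}
The strong Its--Lisovyy--Prokhorov conjecture holds:
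$\dd\Theta_{ILP}=\cF^*\omega_\cM$. For every local primitive $\theta_\cM$ of
$\omega_\cM$ there is locally a function $\cG$ such that
\begin{equation}\label{gen}
\dd\cG=\theta_\cA-\sum_{j=1}^NH_j\,\dd t_j-\cF^*\theta_\cM ,
\end{equation}
and $e^{-\cG}\tau$ is a function of the monodromy data alone.
\end{theorem}

The weak form of the conjecture is the restriction of the first assertion to
constant $L_j$.

\paragraph{The method and earlier proofs.}
The proof in \cite{BK} passes to the inverse monodromy problem and to
Malgrange's form \cite{Mal}. Its main ingredient is Bertola's formula for the
differential of that form \cite[Theorem 2.1 of the corrigendum]{Ber}, which
comes from a study of iterated singular integrals near the vertices of the
jump contour. For fixed poles, the arguments of \cite{Hit,Bo1,Bo2} go through
the infinite-dimensional Atiyah--Bott construction, and those of
\cite{AM2,KS} compute Poisson brackets of monodromies.

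We shall instead attach to each matrix a two-form, so that the pairs form a
central extension of the matrix group. One quadrature lifts $\Psi$ to this
extension. The lift is regular at $\infty$, so the product of its monodromies
is the identity. The matrix component of this relation is
$M_1\cdots M_N=\one$, and its two-form component is \eqref{mainid}. Neither
the inverse monodromy problem nor the Schlesinger equations are used.

Two earlier works are closest to this argument. The extension, and the
expression of the symplectic form of a moduli space as a product in it, are
taken from \v Severa \cite{Sev}, who builds on \cite{AMM}. The integrand of
our quadrature is Krichever's differential
$\tr(\Psi^{-1}\dd A\wedge\dd\Psi)\,dz$, which was used in \cite{Kri} to
express the symplectic form through monodromy data when the exponents are
fixed. What we add is the lift of the solution itself and the computation of
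its local monodromy. The group law then accounts for all boundary terms, and
a single residue accounts for the variations of $G_j$, $L_j$ and $t_j$. No
result of \cite{Sev,Kri} is assumed.

\medskip
In summary, Theorem \ref{main} is obtained from three statements:
\begin{enumerate}
\item The product of all the factors $C_j\Lambda_jC_j^{-1}$, computed in the
extension, is the central element $2\pi i\,\omega_\cM$ (Lemma \ref{prod}).
\item The product of the lifted monodromies is the identity (Proposition
\ref{global}).
\item The $j$th lifted monodromy differs from $C_j\Lambda_jC_j^{-1}$ by the
central element
$-2\pi i\,\dd\big(\tr(L_jG_j^{-1}\dd G_j)-H_j\dd t_j\big)$ (Proposition
\ref{localmon}).
\end{enumerate}

\section{Central extension by two-forms}

\subsection{The form $\omega_\cM$ as a product}

Let $P$ be a complex manifold of parameters. Consider pairs $(g,\alpha)$,
where $g:P\to SL(n)$ is holomorphic and $\alpha$ is a holomorphic two-form on
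$P$. Following \cite{Sev}, multiply them by the rule
\begin{equation}\label{law}
(g,\alpha)(h,\beta)=
\Big(gh,\ \alpha+\beta-\tfrac12\langle g^{-1}\dd g,\dd h\,h^{-1}\rangle\Big).
\end{equation}
The rule is associative: for three factors with matrix parts $g,h,k$, either
bracketing adds to the sum of their two-forms the term
\[
-\tfrac12\Big(\langle g^{-1}\dd g,\dd h\,h^{-1}\rangle
+\langle h^{-1}\dd h,\dd k\,k^{-1}\rangle
+\langle g^{-1}\dd g,h\,\dd k\,k^{-1}h^{-1}\rangle\Big).
\]
The unit is $(\one,0)$ and the inverse of $(g,\alpha)$ is $(g^{-1},-\alpha)$.
The pairs therefore form a group, in which the elements $(\one,\alpha)$ are
central. We call $(g,\alpha)$ a \emph{lift} of $g$, and put $\wh g=(g,0)$.

\begin{lemma}\label{prod}
Let $C_j,L_j$ be holomorphic functions on $P$ with $M_1\cdots M_N=\one$, and
let $\omega_\cM$ be given by \eqref{omM}. Then
\begin{equation}\label{prodid}
\big(\wh C_1\wh\Lambda_1\wh C_1^{-1}\big)\cdots
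\big(\wh C_N\wh\Lambda_N\wh C_N^{-1}\big)=(\one,\,2\pi i\,\omega_\cM).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell_j=\Lambda_j^{-1}\dd\Lambda_j=\dd\Lambda_j\,\Lambda_j^{-1}$. By
\eqref{law}, the two-form of $(\wh C_j\wh\Lambda_j)\wh C_j^{-1}$ is
\[
-\tfrac12\langle c_j,\ell_j\rangle
+\tfrac12\langle\Lambda_j^{-1}c_j\Lambda_j+\ell_j,c_j\rangle
=\tfrac12\langle\Lambda_j^{-1}c_j\Lambda_j,c_j\rangle
+\langle\ell_j,c_j\rangle .
\]
Appending this factor to the product of the preceding ones contributes the
further term
\[
-\tfrac12\langle K_{j-1}^{-1}\dd K_{j-1},\dd M_j\,M_j^{-1}\rangle
=\tfrac12\langle M_j^{-1}\dd M_j,K_j^{-1}\dd K_j\rangle ,
\]
where $K_0=\one$ and we used $K_j=K_{j-1}M_j$. Now sum over $j$.
\end{proof}

\begin{remark}
A substitution $C_j\mapsto SC_j$ with $S:P\to SL(n)$ conjugates the central
element \eqref{prodid} by $\wh S$, and so leaves it unchanged. This is why
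\eqref{omM} descends to $\cM$. Likewise $\theta_\cA$ descends to $\cA$, since
$G_j\mapsto SG_j$ changes it by $\tr\big(S^{-1}\dd S\sum_jA_j\big)=0$.
\end{remark}

\subsection{Horizontal lifts}

From now on the pairs may also depend holomorphically on $z$.

\begin{definition}
For $\mathbf Y=(Y(z),f(z))$ put
\[
\nu(\mathbf Y)=f'+\tfrac12\langle U',U\rangle,\qquad U=Y^{-1}\dd Y .
\]
The lift $\mathbf Y$ of $Y$ is called horizontal if $\nu(\mathbf Y)=0$.
\end{definition}

On a simply connected $z$-domain every $Y$ has a horizontal lift, obtained by
integration in $z$. It is unique up to a central factor independent of $z$.
We need one identity, a product rule of Polyakov--Wiegmann type \cite{PW}.

\begin{lemma}\label{rule}
For any lifts $\mathbf X,\mathbf Y$ of $X(z),Y(z)$,
\begin{equation}\label{ruleid}
\nu(\mathbf X\mathbf Y)=\nu(\mathbf X)+\nu(\mathbf Y)
+\dd\tr\big(Y'Y^{-1}\,X^{-1}\dd X\big).
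\end{equation}
In particular, a right factor independent of $z$ does not change $\nu$.
\end{lemma}

\begin{proof}
Put $u=X^{-1}\dd X$, $v=\dd Y\,Y^{-1}$ and $B=Y'Y^{-1}$. Applying $\dd$ to
$Y'=BY$ gives
\[
(Y^{-1}\dd Y)'=Y^{-1}\dd B\,Y,\qquad v'=\dd B+[B,v].
\]
Hence $(XY)^{-1}\dd(XY)=Y^{-1}(u+v)Y$ has $z$-derivative
$Y^{-1}(u'+[u,B]+\dd B)Y$, and
\begin{align*}
2\big(\nu(\mathbf X\mathbf Y)-\nu(\mathbf X)-\nu(\mathbf Y)\big)
&=\langle u'+[u,B]+\dd B,\,u+v\rangle-\langle u,v\rangle'
 -\langle u',u\rangle-\langle\dd B,v\rangle\\
&=\langle[u,B]+\dd B,\,u\rangle+\langle u,\,[B,v]-v'\rangle\\
&=2\langle\dd B,u\rangle-2\tr(Bu\wedge u).
\end{align*}
This equals $2\,\dd\tr(Bu)$, because $\dd u=-u\wedge u$.
\end{proof}

\section{Monodromy symplectomorphism via the lifted solution}
\label{sec:proof}

Theorem \ref{main} is local, so we take for $P$ a small open subset of
$\widetilde\cA$, represented in the slice $G_1=\one$. We may assume that each
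$t_j$ stays inside a fixed small disk $\mathbb D_j$, that $\Phi_j$ is
holomorphic on its closure, and that the cuts are fixed outside the disks.
The circle $\partial\mathbb D_j$ meets only the cut $\gamma_j$, and meets it
once. The complement $D$ of the closed disks and the cuts is then simply
connected and does not depend on the parameters. Let
\[
\bPsi=(\Psi,f)
\]
be a horizontal lift of $\Psi$ on $D$. Like $\Psi$, it continues analytically
across the circles and across each bank of each cut.

\begin{proposition}\label{global}
There are lifts $\mathbf M_j$ of $M_j$, independent of $z$, such that
$\bPsi_+=\bPsi_-\mathbf M_j$ on $\gamma_j$. They satisfy
\[
\mathbf M_1\cdots\mathbf M_N=(\one,0).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{rule}, both $\bPsi_+$ and $\bPsi_-\wh M_j$ are horizontal lifts
of $\Psi_+$. They differ by a central factor independent of $z$, and this
defines $\mathbf M_j$.

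Since $A=O(z^{-2})$, the solution $\Psi$ extends holomorphically from each
sector at $\infty$ to a neighbourhood of $\infty$. So does
$U=\Psi^{-1}\dd\Psi$, and so does $f$, because
$f'=-\frac12\langle U',U\rangle=O(z^{-2})$. The value of $\bPsi$ at $\infty$
is multiplied on the right by $\mathbf M_j$ when we pass to the next sector
across $\gamma_j$. After $N$ steps we are back in the initial sector.
\end{proof}

\begin{proposition}\label{localmon}
Put $\Theta_j=\tr(L_jG_j^{-1}\dd G_j)-H_j\,\dd t_j$. Then
\[
\mathbf M_j=\wh C_j\wh\Lambda_j\wh C_j^{-1}\,(\one,\,-2\pi i\,\dd\Theta_j).
\]
\end{proposition}

\begin{proof}
We drop the index $j$ and write $w=z-t$. One counter-clockwise turn along
$\partial\mathbb D$ leads from the right bank of the cut to the left bank,
and so multiplies $\bPsi$ by $\mathbf M$. We follow the factors of
\eqref{local} through this turn.

First take $E=w^L$. Put $v=E^{-1}\dd E=\log w\,\dd L-w^{-1}L\,\dd t$ and
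$\kappa=\langle\dd L,L\,\dd t\rangle$. Then
\[
\langle v',v\rangle=-\frac{1+\log w}{w^2}\,\kappa,\qquad
\langle v,\dd\Lambda\,\Lambda^{-1}\rangle=\frac{2\pi i}{w}\,\kappa .
\]
The first formula shows that the lift
$\mathbf E=\big(E,\,-\frac{2+\log w}{2w}\,\kappa\big)$ is horizontal. The
second shows that the turn $\log w\mapsto\log w+2\pi i$ takes $\mathbf E$ to
$\mathbf E\wh\Lambda$.

By \eqref{local}, along the circle we can write
\[
\bPsi=\wh\Phi\;\mathbf E\;\wh C^{-1}\,(\one,h)
\]
for some two-form $h(z)$. As $\wh\Phi$ is single-valued,
$\mathbf M=\wh C\wh\Lambda\wh C^{-1}\big(\one,\oint h'\,dz\big)$. The product
rule \eqref{ruleid} gives
\[
0=\nu(\bPsi)=\nu(\wh\Phi)
+\dd\,\frac{\tr(L\,\Phi^{-1}\dd\Phi)}{z-t}+h' .
\]
The term $\nu(\wh\Phi)$ is holomorphic in the disk, and $\dd$ commutes with
integration over the fixed circle. By Cauchy's formula,
\[
\oint h'\,dz=-2\pi i\;\dd\Big(\tr(L\,\Phi^{-1}\dd\Phi)\big|_{z=t}\Big).
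\]
Finally, $G=\Phi(t)$ gives $\dd G=(\dd\Phi)|_{z=t}+\Phi'(t)\,\dd t$, while
$\Phi^{-1}A\Phi=L/w+\Phi^{-1}\Phi'$ gives
$H=\frac12\res_{z=t}\tr A^2=\tr\big(LG^{-1}\Phi'(t)\big)$. Therefore
\begin{equation}\label{residue}
\tr(L\,\Phi^{-1}\dd\Phi)\big|_{z=t}=\tr(LG^{-1}\dd G)-H\,\dd t ,
\end{equation}
which is the form $\Theta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\begin{equation}\label{Theta}
\Theta=\sum_{j=1}^N\Theta_j=\theta_\cA-\sum_{j=1}^NH_j\,\dd t_j .
\end{equation}
By the two propositions and Lemma \ref{prod},
\[
(\one,0)=\mathbf M_1\cdots\mathbf M_N
=\big(\one,\ 2\pi i\,(\cF^*\omega_\cM-\dd\Theta)\big).
\]
Thus $\cF^*\omega_\cM=\dd\Theta$, which is \eqref{mainid}.
\end{proof}

\begin{remark}
The residue expression \eqref{residue} goes back to \cite{ILP}. As in
\cite{ILP,BK}, it identifies $\Theta$ with Malgrange's form. Let $\Phi$ equal
$\Psi$ in $D$ and $\Phi_j$ in $\mathbb D_j$. Let $J=\Phi_-^{-1}\Phi_+$ be its
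jump on the graph $\Sigma$ formed by the counter-clockwise circles and the
outer parts of the cuts. Since $\Phi_-'=A\Phi_-$ on every edge, Malgrange's
form is
\[
\frac1{2\pi i}\int_\Sigma\tr\big(\Phi_-^{-1}\Phi_-'\,\dd J\,J^{-1}\big)\,dz
=\frac1{2\pi i}\int_\Sigma
\tr\Big(A\big(\dd\Phi_+\Phi_+^{-1}-\dd\Phi_-\Phi_-^{-1}\big)\Big)\,dz .
\]
The right-hand side is a sum of integrals over the boundaries of the faces.
By Cauchy's theorem $D$ contributes zero, and by \eqref{residue} the disk
$\mathbb D_j$ contributes $\Theta_j$. So the formula for the differential of
Malgrange's form in \cite[Theorem 3.2]{BK} follows as well.
\end{remark}

\section{Generating function and the tau-function}\label{sec:tau}

\subsection{Non-degeneracy}

\begin{corollary}\label{nondeg}
The map $\cF$ is a local biholomorphism. The forms $\omega_\cA$ and
$\omega_\cM$ are symplectic.
\end{corollary}

\begin{proof}
For $x=G^{-1}\dd G$ and $L=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$,
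the form
\[
\dd\tr(Lx)=\sum_a\dd\lambda_a\wedge x_{aa}
-\sum_{a<b}(\lambda_a-\lambda_b)\,x_{ab}\wedge x_{ba}
\]
is non-degenerate on $SL(n)\times\mathfrak h^{nr}$. On the product of $N$
copies, the free action $G_j\mapsto SG_j$ has moment map $\sum_jA_j$, and
$(\cA,\omega_\cA)$ is the symplectic quotient. The equality
$(\cF^t)^*\omega_\cM=\omega_\cA$ now forces $\cF^t$ to be an immersion. Since
$\dim\cA=\dim\cM$, the maps $\cF^t$ and $\cF$ are local biholomorphisms, and
$\omega_\cM$ is symplectic on the image of $\cF^t$. This is all that Theorem
\ref{tau} requires.

For the remaining points of $\cM$ we use Plemelj's theorem (see \cite{AB}):
if invertible matrices satisfy $M_1\cdots M_N=\one$ and one of them is
diagonalizable, then they are the monodromy matrices of a Fuchsian system
with prescribed poles and residues in $\mathfrak{gl}(n)$. Apply it to a point
$(C_j,L_j)_{j=1}^N$ of $\cM$. The residues have diagonal forms $L_j+Z_j$ with
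integer diagonal $Z_j$, and $\sum_j\tr Z_j=0$. Subtracting their scalar parts
and rescaling the columns of $G_j$, we see that the translation
\[
L_j\mapsto L_j+Z_j-\tfrac1n(\tr Z_j)\one,\qquad C_j\mapsto C_j
\]
moves our point into the image of $\cF^t$. This automorphism of $\cM$
multiplies $\Lambda_j,M_j,K_j$ by constant scalars, so it preserves
\eqref{omM}.
\end{proof}

\subsection{Dependence on the poles}

\begin{proof}[Proof of Theorem \ref{tau}]
Let $\partial_j$ be the vector field $\partial/\partial t_j$ on
$\widetilde\cA$ at fixed monodromy data. By Theorem \ref{main} it lies in the
kernel of $\dd\Theta=\cF^*\omega_\cM$.

Let $R$ be the vector field which generates the scaling $L_k\mapsto e^sL_k$
of all the exponents, at fixed $G_k$ and $t_k$. We have $\Theta(R)=0$, while
$\theta_\cA$ and $H_k$ are homogeneous of degrees $1$ and $2$. Cartan's
formula applied to \eqref{Theta} gives
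\[
\iota_R\,\dd\Theta=\theta_\cA-2\sum_kH_k\,\dd t_k
=\Theta-\sum_kH_k\,\dd t_k .
\]
Evaluating on $\partial_j$ we obtain
\[
\Theta(\partial_j)=H_j .
\]
Hence $\Theta$ and $\Theta_{ILP}$ agree on the fields $\partial_j$. By
definition they also agree on vectors along which $t$ is constant. Thus
$\Theta_{ILP}=\Theta$ and $\dd\Theta_{ILP}=\cF^*\omega_\cM$.

The right-hand side of \eqref{gen} is the closed form
$\Theta-\cF^*\theta_\cM$, so $\cG$ exists locally. Moreover
$\partial_j\cG=\Theta(\partial_j)=H_j=\partial_j\log\tau$ for every $j$.
\end{proof}

\begin{remark}
The primitive $\theta_\cM$ is arbitrary in Theorem \ref{tau}. The theorem
therefore covers the normalization $\tau=e^{\cG}$ adopted in \cite{BK}, where
$\theta_\cM$ is chosen by means of Fock--Goncharov coordinates.
\end{remark}

\end{document}
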